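\documentclass[12pt,english,a4paper]{smfart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=magenta]{hyperref}

\let\phi\varphi
\let\epsilon\varepsilon
\let\tilde\widetilde
\def\Z{{\mathbf Z}}
\def\Zp{{\mathbf Z_p}}
\def\Qp{{\mathbf Q_p}}
\def\Cp{{\mathbf C_p}}
\def\T{{\mathbf T}}
\def\D{{\mathbf D}}
\def\Bt{{\tilde{\mathbf B}}}
\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\Zu{{\underline Z}}
\def\Su{{\underline S}}
\def\Iu{{\underline I}}
\def\Uu{{\underline{\tilde U}}}
\def\sU{{\mathsf U}}
\def\sP{{\mathsf P}}
\def\wotimes{\mathbin{\widehat\otimes}}
\def\Sp{\operatorname{Sp}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Mer{\operatorname{Mer}}
\def\Fil{\operatorname{Fil}}
\def\sHom{\mathcal{H}om}
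\def\pr{\mathrm{pr}}
\def\ev{\mathrm{ev}}

\title{Drinfeld's lemma in relative $p$-adic Hodge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove Drinfeld's lemma for relative $(\phi,\Gamma)$-modules. Consider finitely many smooth connected rigid analytic varieties over $p$-adic fields, all but one of which are proper. We show that the vector bundles on the product of their relative Fargues-Fontaine curves generate, up to isogeny, a Tannakian category whose group is the product of the groups attached to the factors. No étale or de Rham condition is imposed. We also determine which of these bundles come from representations of the product of the de Jong fundamental groups, which answers a question of Carter-Kedlaya-Zábrádi for such varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $p$ be a prime and let $Z$ be a smooth connected rigid analytic space over a $p$-adic field. The $\Qp$-local systems on $Z$ are the continuous representations of de Jong's fundamental group \cite{dJ95}. Kedlaya and Liu \cite{KL15} have embedded them in the category of relative $(\phi,\Gamma)$-modules, that is, of vector bundles on the relative Fargues-Fontaine curve $X_Z$. If $Z$ is a point, these are the $(\phi,\Gamma)$-modules over the Robba ring. Much of the strength of the theory comes from its non étale objects, such as those attached to filtered $(\phi,N)$-modules or to triangulations.

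Products of fundamental groups enter arithmetic through Drinfeld's lemma \cite{Dri80}: in characteristic $p$, the fundamental group of a product modulo the partial Frobenii is the product of the fundamental groups. Versions for finite étale covers of diamonds are due to Scholze and Weinstein \cite{SW20} and to Kedlaya \cite{Ked18}.

The corresponding $p$-adic Hodge theory has been developed for products of points. Zábrádi \cite{Zab18}, Pal and Zábrádi \cite{PZ21}, and Carter, Kedlaya and Zábrádi \cite{CKZ21} classified the representations of a product of local Galois groups by multivariable étale $(\phi,\Gamma)$-modules. Brinon, Chiarellotto and Mazzari \cite{BCM24} treated de Rham representations. Poyeton and Vanni \cite{PV25} obtained all the multivariable period rings as completed tensor products over $\Qp$ and added the crystalline and semistable theories, and Anderlik \cite{And26} has extended Kisin's description of filtered $(\phi,N)$-modules.

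Two problems are left open by these works. The first is to describe the multivariable $(\phi,\Gamma)$-modules which do not come from representations. The second, raised in the introduction of \cite{CKZ21}, is to pass from Galois groups to de Jong fundamental groups of rigid spaces. In both cases there is no invariant lattice, so that one cannot reduce to finite étale covers.

In what follows, $\Delta=\{1,\dots,\delta\}$ and $\Zu=(Z_\alpha)_{\alpha\in\Delta}$ is a family of \emph{varieties}, by which we mean smooth, connected, separated and paracompact rigid spaces over $\Qp$. A finite extension of $\Qp$ thus defines a proper variety of dimension $0$. We study vector bundles on the product $X_\Zu$ of the $X_{Z_\alpha}$ over $\Qp$. As in \cite{PV25}, they are defined by means of completed tensor products of period rings, and they carry $\delta$ partial Frobenii.

Let $t_\alpha$ be Fontaine's period in the factor $\alpha$, and let $t_\Delta=\prod_\alpha t_\alpha$. We write $\cC(\Zu)$ for the category of subquotients of the objects $E[1/t_\Delta]$, where $E$ is a vector bundle on $X_\Zu$ with coefficients in a field $L$ (see \S\ref{sec:mer}). Our main result is the following.

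\begin{theo}\label{thA}
Let $L$ be a complete algebraically closed extension of $\Qp$. Then $\cC(\Zu)$ is a neutral Tannakian category over $L$; let $\pi(\Zu)$ be its group. If all the $Z_\alpha$ are proper, with at most one exception, the projections induce an isomorphism
\[\pi(\Zu)\xrightarrow{\ \sim\ }\prod_{\alpha\in\Delta}\pi(Z_\alpha).\]
In particular, every vector bundle on $X_\Zu$ becomes, after inverting $t_\Delta$, a subquotient of an external tensor product of vector bundles on the $X_{Z_\alpha}$.
\end{theo}

An \emph{axis} of a bundle on $X_\Zu$ is the bundle on one $X_{Z_\alpha}$ obtained by fixing a point $y_\beta$ in each of the other factors. We say that it is an axis \emph{at infinity} if $t_\beta(y_\beta)=0$ for all $\beta\neq\alpha$. Let $\Pi_\alpha$ be the de Jong fundamental group of $Z_\alpha$.

\begin{theo}\label{thB}
Assume that all the $Z_\alpha$ are proper, with at most one exception. The category of continuous finite dimensional $\Qp$-representations of $\prod_\alpha\Pi_\alpha$ is equivalent to the category of vector bundles on $X_\Zu$, with coefficients in $\Qp$, whose axes at infinity are étale.
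\end{theo}

The choice of the axes matters: \S\ref{sec:ex} contains a bundle which does not come from a representation, although its axes through all the points where $t_\Delta\neq0$ are étale. The same example gives a negative answer to the question on weak admissibility at the end of \cite{PV25}.

The closest earlier results are Drinfeld's lemma for $F$-isocrystals, due to Kedlaya \cite{Ked22} and in Tannakian form to Kedlaya and Xu \cite{KX22}, and its local variant for differential modules on polyannuli \cite{KX22}. They concern crystalline and de Rham coefficients, and do not apply to bundles with arbitrary Sen operators. We borrow from \cite{KX22} the plan of pushing forward along one factor.

Here the direct image is controlled in two steps. A compactness argument in the style of Kiehl shows that it is corepresented by a coherent module; related finiteness theorems are proved in \cite{KPX14,KL16b,ALM24}. Tate-Sen descent in the remaining factors then puts this module on an affinoid on which $\Gamma$ has Zariski dense orbits outside $t_\Delta=0$, and this forces it to be locally free there. In one variable, this use of $\Gamma$ goes back to Berger \cite{Ber08}. Relative decompletion is well known \cite{AB08,KL16a,DMY26}, but we need it for products and with Banach coefficients, so we include a proof.

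We have not been able to remove the properness assumption, which is not needed in \cite{KX22}.

\section{Banach modules and compact operators}

This section collects the functional analysis that we need. Banach algebras are commutative $\Qp$-algebras with a submultiplicative norm. A Banach $A$-algebra $A'$ is always normed so that $A\to A'$ is contracting, and a subscript $A'$ denotes completed base change. We use two standard facts.

\begin{enumerate}
\item[(B1)] A Banach space over a finite extension of $\Qp$ is isomorphic to some $c_0(J)$, and its closed subspaces have closed complements \cite[\S10]{Sch02}. Hence completed tensor products over such a field commute with kernels and preserve exact sequences.
\item[(B2)] If $A$ is a noetherian Banach algebra, a finitely generated submodule of $c_0(J,A)$ is closed, and its projection to $A^{J_0}$ is injective for some finite $J_0\subset J$ \cite[Lemma 2.3]{Buz07}.
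\end{enumerate}

A map of Banach $A$-modules is \emph{compact} if it is a limit, for the operator norm, of continuous maps which factor through finite free modules.

\begin{lemm}\label{corep}
Let $A$ be a noetherian Banach algebra and let $d:M\to M^1$ be a continuous map between direct summands of modules $c_0(J,A)$. Assume that there is a compact endomorphism $\kappa$ of $M$ which acts as the identity on $\ker d_{A'}$ for every Banach $A$-algebra $A'$. Then there is a finite $A$-module $Q$ such that $\ker d_{A'}=\Hom_A(Q,A')$, functorially in $A'$.
\end{lemm}
\begin{proof}
Write $\kappa=\iota\lambda+\kappa'$ with $\lambda:M\to A^N$, $\iota:A^N\to M$ and $\|\kappa'\|<1$, and put $\jmath=(1-\kappa')^{-1}\iota$. Every $s\in\ker d_{A'}$ satisfies $s=\jmath\lambda s$. Thus $\lambda$ identifies $\ker d_{A'}$ with the kernel of the base change of
\[(d\jmath,\lambda\jmath-1):A^N\to M^1\oplus A^N.\]
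Embed the target as a direct summand of some $c_0(J,A)$. This map is then given by a family of row vectors, and we take for $Q$ the quotient of $A^N$ by the submodule that they generate.
\end{proof}

\section{Relative and multivariable rings of periods}

\subsection{Charts}
A \emph{chart} of a variety $Z$ of dimension $d$ is an affinoid open $U$, together with a finite étale map to a polyannulus
\[\T=\{|p|^a\le|x_j|\le|p|^b,\ 1\le j\le d\},\qquad a\ge b\text{ rational}.\]
A \emph{shrinking} of $U$ is the preimage of a polyannulus with exponents $a>a'\ge b'>b$.

\begin{lemm}\label{charts}
Every variety is covered by charts. A proper variety is covered by finitely many shrinkings of charts.
\end{lemm}
\begin{proof}
Locally, $Z$ is an affinoid $U$ with an étale map $f$ to the closed unit polydisc, and by \cite[Proposition 6.6.1]{Ach17} we can choose $f$ finite étale. The polydisc is covered by translates of $\{|x_j|=1\}$, which proves the first claim.

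If $Z$ is proper, its Berkovich space is compact and has no boundary. Let $z$ be a point of it, and take $U$ to be a neighborhood of $z$. As $z$ is an interior point of $U$, the reductions of the $f_j(z)$ lie in a finite field, say with $q$ elements. Replace $f_j$ by $f_j^q-f_j$, and then by $f_j+p$ if it vanishes at $z$. The map $f$ remains finite étale, and now $0<|f_j(z)|<1$. So $z$ has a neighborhood which is a shrinking of a chart, and we conclude by compactness.
\end{proof}

Let $\tilde\T\to\T$ be obtained by adjoining the $p$-power roots of $1$ and of the $x_j$, and let $\tilde U=U\times_\T\tilde\T$. This is an affinoid perfectoid object of the pro-étale site of $Z$ \cite{Sch13}, Galois over $U$ with group $\Gamma=\Z_p^d\rtimes\Z_p^\times$. An affinoid perfectoid object is \emph{small} if it admits a map to some $\tilde U$. Small objects form a basis of the site.

\subsection{Rings of periods in one variable}
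Let $S=\mathrm{Spa}(R,R^+)$ be small, let $\epsilon\in R^\flat$ be a compatible system of primitive $p$-power roots of $1$, and let $I=[r,s]$ with $0<r\le s$ rational. We write $\Bt^I(S)$ for the completion of $W(R^{\flat+})[1/p,1/[\epsilon-1]]$ with respect to $\max(|\cdot|_r,|\cdot|_s)$, where
\[\Big|\sum p^k[a_k]\Big|_r=\max_k\,p^{-k}|a_k|^{(p-1)/pr}.\]
The Frobenius is an isomorphism $\phi:\Bt^I(S)\to\Bt^{pI}(S)$. The element $t=\log[\epsilon]$ is a nonzero divisor, well defined up to a unit. We use the following results from \cite[\S\S5.3, 5.5, 7.3, 8.5, 9.3]{KL15}.

\begin{enumerate}
\item[(P1)] The presheaf $\Bt^I$ is a sheaf, acyclic on small objects, and it satisfies the sheaf condition for finite coverings of $I$ by intervals. It takes finite étale maps to finite étale maps, compatibly with base change.
\item[(P2)] The sequence of sheaves $0\to\Qp\to\Bt^{[r,pr]}\xrightarrow{\phi-1}\Bt^{[pr,pr]}\to0$ is exact.
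\item[(P3)] The functor $\mathbb V\mapsto\mathbb V\otimes_{\Qp}\Bt$ identifies the $\Qp$-local systems on $Z$ with the bundles on $X_Z$, in the sense recalled below, which have a $\phi$-invariant basis at every geometric point of $Z$.
\end{enumerate}

By (B1), properties (P1) and (P2) are preserved by completed tensor product with a Banach algebra.

\subsection{Multivariable bundles}
Given small objects $S_\alpha$ over $Z_\alpha$ and intervals $I_\alpha$, let $\Bt^\Iu(\Su)$ be the completed tensor product over $\Qp$ of the $\Bt^{I_\alpha}(S_\alpha)$.

\begin{defi}
Let $A$ be a Banach algebra. A \emph{bundle} $E$ on $X_\Zu$ with coefficients in $A$ is a family of finite projective modules $E^\Iu(\Su)$ over the rings $\Bt^\Iu(\Su)\wotimes A$, compatible with base change in $\Su$ and $\Iu$, together with commuting semilinear isomorphisms $\phi_\alpha$, $\alpha\in\Delta$. We write $H^0(E)$ for the module of compatible systems of sections which are fixed by all the $\phi_\alpha$. A \emph{meromorphic bundle} is defined in the same way over the rings $(\Bt^\Iu(\Su)\wotimes A)[1/t_\Delta]$.
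\end{defi}

If $Z_\alpha=\Sp K_\alpha$, a projective $(\phi_\Delta,\Gamma_\Delta)$-module over the multivariable Robba ring of \cite{PV25} gives a bundle by extension of scalars.

A bundle is a sheaf in each variable by (P1). Given charts $U_\alpha$, the group $\Gamma=\prod_\alpha\Gamma_\alpha$ acts on $E^\Iu(\Uu)$. This action is continuous, as one sees by evaluating $E$ on the small objects $\Gamma_\alpha\times\tilde U_\alpha$.

A \emph{point} of $X_{Z_\alpha}$ with values in a complete field is a continuous homomorphism $y_\alpha$ from some $\Bt^I(\tilde U)$ to this field. It is \emph{at infinity} if $y_\alpha(t)=0$, and \emph{ordinary} otherwise. Base change along points in some of the factors turns $E$ into a bundle on the product of the other factors, and we denote this operation by a subscript. An \emph{axis} of $E$ is obtained in this way by keeping a single factor.

\section{Tate-Sen descent for products of towers}

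\subsection{Rings of finite level}
Fix polyannuli $\T_\alpha$ and intervals $I_\alpha$. Suppose first that $\delta=1$, and let $B=\Bt^I(\tilde\T)$. Its elements are the convergent sums
\[\sum_{\nu\in\Z[1/p]^d}f_\nu[x]^\nu,\qquad\Big|\sum f_\nu[x]^\nu\Big|_r=\max_\nu|f_\nu|_r\,|[x]^\nu|_r.\]
Here $[x]^\nu$ is the Teichmüller lift of a monomial in the $x_j^\flat$, and $f_\nu$ lies in the ring $\Bt^I$ of the cyclotomic extension of $\Qp$. An element $(\tau,\chi)$ of $\Gamma$ acts by $[\epsilon]\mapsto[\epsilon]^\chi$ and $[x]^\nu\mapsto[\epsilon]^{\tau\cdot\nu}[x]^\nu$.

For $n$ large, put $u_n=[\epsilon]^{1/p^n}-1$. Let $B_n\subset B$ consist of the sums for which $\nu\in p^{-n}\Z^d$ and the $f_\nu$ are Laurent series in $u_n$. In the coordinates $u_n$ and $[x_j]^{1/p^n}$, this is the ring of functions on the affinoid
\begin{equation}\label{polytope}
p^{-1/r}\le|u_n|^{p^n}\le p^{-1/s},\qquad|u_n|^{ap^{n-1}(p-1)}\le|[x_j]|\le|u_n|^{bp^{n-1}(p-1)},
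\end{equation}
with its spectral norm. The inclusions $B_n\to B_{n+1}$ are finite and their union is dense in $B$. Hence a classical point of $\Sp B_n$ lifts to a $\Cp$-valued point of $B$, and then of $\Bt^I(\tilde U)$ for any chart $U\to\T$. In particular, ordinary $\Cp$-valued points exist.

For general $\delta$, we let $B$ and $B_n$ be the completed tensor products of the rings attached to the factors. For $m\ge2$, let $\Gamma_m\subset\Gamma$ be the product of the groups $p^m\Z_p^{d_\alpha}\rtimes(1+p^m\Zp)$. It is generated by $N=\sum(d_\alpha+1)$ procyclic groups $\Gamma_{m,i}$, one for each of the variables $[\epsilon_\alpha]$ and $[x_{\alpha,j}]$. We number these variables so that the $\delta$ cyclotomic ones come first. Let $B^{(i)}\subset B$ be the subring in which the variables of index $>i$ are of level $n$. We obtain $\Gamma$-stable rings
\[B_n=B^{(0)}\subset B^{(1)}\subset\dots\subset B^{(N)}=B.\]

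\begin{lemm}\label{estimates}
\begin{enumerate}
\item The $B_n$-module $B$ is isomorphic to some $c_0(J,B_n)$.
\item There are $\Gamma$-stable decompositions $B^{(i)}=B^{(i-1)}\oplus C^{(i)}$ of $B^{(i-1)}$-modules, and a constant $c\ge1$ with the following property. For every $m$, and for $n$ large in terms of $m$, the two projections have norm $\le c$, and for every topological generator $g$ of $\Gamma_{m,i}$ the operator $g-1$ has an inverse of norm $\le c$ on $C^{(i)}$.
\end{enumerate}
\end{lemm}
\begin{proof}
For a cyclotomic variable, we apply the classical results \cite[\S\S8--9]{Col08}, \cite[Proposition 4.2.1]{BC08} to each $f_\nu$ and to both endpoints of $I$, after moving $I$ by a power of $\phi$ if necessary. They say that the $[\epsilon]^\mu$ with $\mu\in\Z[1/p]\cap[0,p^{-n})$ form a topological basis over the ring of level $n$, and that (2) holds for the kernel of the normalized trace.

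For the variable $[x_j]$, we let $C^{(i)}$ be spanned by the monomials with $\nu_j\notin p^{-n}\Z$. On such a monomial, $g-1$ is the multiplication by $[\epsilon]^\mu-1$ with $v_p(\mu)<m-n$. If $n-m$ is large, this element has an inverse of norm $\le p$. Finally, the $[\epsilon]^\mu[x]^\nu$ with all exponents in $[0,p^{-n})$ form a basis as in (1).
\end{proof}

\begin{lemm}\label{orbits}
Let $L$ be a complete extension of $\Qp$. The ring $B_n\wotimes L$ is a domain. Let $Y$ be a Zariski closed subset of $\Sp(B_n\wotimes L)$ which is stable under an open subgroup of $\Gamma$.
\begin{enumerate}
\item If $Y$ contains a point where $t_\Delta\neq0$, then $Y$ is the whole space.
\item If $Y\neq\emptyset$ and each $I_\alpha$ contains an interval $[r,pr]$, then $Y$ contains a point where all the $t_\alpha$ vanish.
\end{enumerate}
\end{lemm}
\begin{proof}
The affinoid \eqref{polytope} is smooth and geometrically connected. Let $y\in Y$ be such that $t_\alpha(y)\neq0$. An element $(\tau,\chi)$ of $\Gamma_\alpha$ close to $1$ multiplies the coordinates $1+u_n$ and $[x_j]^{1/p^n}$ of $y$ by $\exp((\chi-1)t_\alpha(y)/p^n)$ and $\exp(\tau_jt_\alpha(y)/p^n)$. This orbit map is analytic with invertible differential, so a function vanishing on the orbit has zero Taylor series at $y$ in the direction $\alpha$. Hence $Y$ contains the whole slice through $y$ in this direction. Both claims follow by treating the factors one after the other, since $t$ has a zero on \eqref{polytope} as soon as $I\supset[r,pr]$.
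\end{proof}

\subsection{Descent of projective modules}
Let $A$ be a Banach algebra with trivial action of $\Gamma$, and write $\Lambda^{(i)}=B^{(i)}\wotimes A$. The next lemma is Sen's argument, in the form of \cite[\S3.2]{BC08}.

\begin{lemm}\label{sen}
Let $m,n$ be as in Lemma \ref{estimates} and let $g$ be a topological generator of $\Gamma_{m,i}$.
\begin{enumerate}
\item Let $H$ be a matrix over $\Lambda^{(i)}$ such that $g(H)=VHV'+H_0$, where $V,V',H_0$ are matrices over $\Lambda^{(i-1)}$ and $\|V-1\|,\|V'-1\|<1/c$. Then $H$ has its entries in $\Lambda^{(i-1)}$.
\item There are constants $\eta_0>0$ and $c'$, depending only on $c$, with the following property. If $\sU$ is a matrix over $\Lambda^{(i)}$ with $\|\sU-1\|\le\eta\le\eta_0$, there is a matrix $\sP$ over $\Lambda^{(i)}$ such that $\|\sP-1\|\le c'\eta$ and $\sP^{-1}\sU g(\sP)$ has its entries in $\Lambda^{(i-1)}$.
\end{enumerate}
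\end{lemm}
\begin{proof}
Denote by a double prime the component in $C^{(i)}\wotimes A$. In (1) we have $(g-1)H''=VH''V'-H''$. If $H''\neq0$, the right hand side has norm $<\|H''\|/c$, which is impossible. For (2), apply the transformation with $\sP=1+(1-g)^{-1}\sU''$. It multiplies $\|\sU''\|$ by at most a constant times $\eta$, and it changes the other component by at most a constant times $\eta\|\sU''\|$. We iterate and pass to the limit.
\end{proof}

Let $M$ be a finite projective $B\wotimes A$-module with a continuous semilinear action of $\Gamma$. A \emph{model} of $M$ is a finite projective $B_n\wotimes A$-submodule $M_n$, stable under an open subgroup of $\Gamma$, such that $B\otimes_{B_n}M_n\to M$ is bijective. We then write $M_{n'}=B_{n'}M_n$ for $n'\ge n$.

\begin{prop}\label{descent}
\begin{enumerate}
\item The module $M$ has a model.
\item If $M_n$ is a model, there is an $n'\ge n$ such that $(M_{A'})^\Gamma\subset(M_{n'})_{A'}$ for every Banach $A$-algebra $A'$. In particular, an equivariant map between two such modules preserves given models after increasing $n$.
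\end{enumerate}
\end{prop}
\begin{proof}
Write $M=e(B\wotimes A)^k$ for an idempotent matrix $e$. An element $g$ acts by $v\mapsto\sU_g^0g(v)$, where $\sU^0_g=e\sU_g^0g(e)$. Put
\begin{equation}\label{ext}
\sU_g=\sU_g^0+(1-e)(1-g(e)).
\end{equation}
Then $\sU_g\,g(e)=e\,\sU_g=\sU_g^0$, and $\sU_g\to1$ as $g\to1$.

For (2), take $e$ over $B_n\wotimes A$. Choose $m$ so that $\|\sU_g-1\|<1/c$ on $\Gamma_m$, and then $n'$ as in Lemma \ref{estimates}. An invariant vector satisfies $g(v)=\sU_g^{-1}v$, and we apply Lemma \ref{sen}(1) for $i=N,\dots,1$.

For (1), choose $m$ so that $\|\sU_g-1\|\le\eta$ on $\Gamma_m$ and $|p|^m\le\eta$, and then choose $n$. We descend from $\Lambda^{(i)}$ to $\Lambda^{(i-1)}$ for $i=N,\dots,1$. Each step multiplies $\eta$ by a constant which depends only on $c$ and $\|e\|$, so the lemmas apply throughout if $\eta$ is small enough.

Suppose that $i>\delta$, and that $e$ and the $\sU_g$, $g\in\Gamma_m$, are defined over $\Lambda^{(i)}$. Let $g$ generate $\Gamma_{m,i}$. After the change of basis given by Lemma \ref{sen}(2), $\sU_g$ is defined over $\Lambda^{(i-1)}$. So is $e$, by Lemma \ref{sen}(1), because $g(e)=\sU_g^{-1}e\,\sU_g$. The closed submodule $e(\Lambda^{(i-1)})^k$ is then stable under $\Gamma_{m,i}$. We redefine the matrices $\sU$ by \eqref{ext} in the new basis. If $g'\in\Gamma_m$, then $h=g'gg'^{-1}$ is another generator of $\Gamma_{m,i}$, and the relation $hg'=g'g$ gives
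\[h(\sU^0_{g'})=\sU_h^{-1}\,\sU^0_{g'}\,g'(\sU_g).\]
By Lemma \ref{sen}(1), $\sU^0_{g'}$ is defined over $\Lambda^{(i-1)}$. We arrive in this way at a $\Gamma_m$-stable module $M^{(\delta)}$ over $\Lambda^{(\delta)}$.

For $i\le\delta$ we repeat the argument with the commutative group $\Gamma_{m,1}\times\dots\times\Gamma_{m,\delta}$ in place of $\Gamma_m$. This gives a module $M_n=e(B_n\wotimes A)^k\subset M^{(\delta)}$, which is stable under this group and generates $M^{(\delta)}$.

It remains to treat a generator $\gamma$ of $\Gamma_{m,i}$ with $i>\delta$, attached to a variable $[x_j]$ of the factor $\alpha$. We have $\|\gamma-1\|<1$ on $\Lambda^{(\delta)}$, hence on $M^{(\delta)}$. So $\nabla=\log\gamma$ is a bounded operator on $M^{(\delta)}$, and $\gamma^{p^l}=\exp(p^l\nabla)$ for $l$ large. It satisfies the Leibniz rule for the derivation $\partial=p^mt_\alpha[x_j]\,\partial/\partial[x_j]$, which preserves $B_n$. Write $\nabla=e\partial+\Theta$, where $\Theta=e\Theta e$ is a matrix over $\Lambda^{(\delta)}$.

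If $g$ is a cyclotomic generator, then $g\nabla g^{-1}=\chi\nabla$ for some $\chi\in1+p^m\Zp$. The operator $g(e\partial)g^{-1}-\chi e\partial$ is linear and preserves $M_n$. Therefore
\[g(\Theta)=\chi\,\sU_g^{-1}\Theta\,\sU_g+H_0\]
with $H_0$ defined over $B_n\wotimes A$, and Lemma \ref{sen}(1) shows that $\Theta$ is defined over $B_n\wotimes A$. Thus $M_n$ is stable under $\nabla$, and so under $\gamma^{p^l}$.
\end{proof}

\subsection{Meromorphic bundles of finite level}\label{sec:mer}
We now take for coefficients a complete extension $L$ of $\Qp$, and we write $B_L=B\wotimes L$ and $A_n=B_n\wotimes L$. Models of a $B_L[1/t_\Delta]$-module with an action of $\Gamma$ are defined as above, with $A_n[1/t_\Delta]$ in place of $B_n\wotimes A$.

\begin{lemm}\label{kernels}
Let $f:M\to M'$ be an equivariant map between $B_L[1/t_\Delta]$-modules which have models. Then the kernel and the cokernel of $f$ are finite projective and have models.
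\end{lemm}
\begin{proof}
We first show that $f$ preserves models after increasing $n$. The matrix coefficients of $f$ with respect to the models generate a finite $A_n[1/t_\Delta]$-submodule $F$ of $B_L[1/t_\Delta]$, stable under an open subgroup. By Lemma \ref{estimates}(1) and (B2), the module $F\cap B_L$ embeds in a finite free $A_n$-module. It is therefore finitely generated, and closed in $B_L$. Let $v$ be a column of generators. By the open mapping theorem, $g(v)=V_gv$ for $g$ close to $1$, where $V_g$ is a matrix over $A_n$ close to $1$. Lemma \ref{sen}(1) shows that $v$ is defined over some $A_{n'}$.

So $f$ comes from a map of projective modules over $A_{n'}[1/t_\Delta]$ which commutes with an open subgroup. The locus where its rank drops is empty by Lemma \ref{orbits}(1). The ring is reduced, so the cokernel of this map is projective, and its kernel is a direct summand. These are the required models.
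\end{proof}

By (P1), $\Bt^\Iu(\Uu)$ is finite étale over $B$ for any family of charts. We say that a meromorphic bundle $M$ is \emph{of finite level} if, for all charts and all intervals, $M^\Iu(\Uu)$ has a model when viewed as a $B_L[1/t_\Delta]$-module. We write $\Mer(\Zu)$ for the category of these objects. By Proposition \ref{descent}, it contains $E[1/t_\Delta]$ for every bundle $E$.

\begin{prop}\label{tannaka}
The category $\Mer(\Zu)$ is a rigid abelian tensor category with $\End(\mathbf 1)=L$. Taking the fibre at a family of ordinary points is an exact faithful tensor functor.
\end{prop}
\begin{proof}
Let $\Lambda=(\Bt^\Iu(\Uu)\wotimes L)[1/t_\Delta]$. A $\Lambda$-module which is finite projective over $B_L[1/t_\Delta]$ is finite projective over $\Lambda$, because $\Lambda$ is finite étale over that ring. By Lemma \ref{kernels}, kernels and cokernels computed on $\Uu$ are thus finite projective and commute with base change. They define objects of $\Mer(\Zu)$, so this category is abelian and the fibre functors are exact.

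Tensor products and internal Homs over $\Lambda$ are cokernels and kernels of equivariant maps between tensor constructions over $B_L[1/t_\Delta]$. They have models by the same lemma.

On a connected affinoid $U$ in one variety, a $\phi$-invariant global section with a pole of order $k\ge1$ along $t=0$ has a leading term in $H^0(U,\widehat\cO(-k))$, and this group is zero \cite[Proposition 6.16]{Sch13}. So meromorphic $\phi$-invariant sections have no poles, and they lie in $\Qp$ by (P2). By (B1), on a product of connected affinoids and with coefficients in $L$, they lie in $L$. Since the $Z_\alpha$ are connected, $\End(\mathbf 1)=L$. Faithfulness now follows from \cite[Proposition 1.19]{DM82}.
\end{proof}

Pullback along a projection preserves the objects of finite level. So does base change along ordinary $L$-valued points in some of the factors. Indeed, specializing a model along the induced point of $B$ gives a model of a module of which the base change is an equivariant direct summand, and Lemma \ref{kernels} applies.

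\begin{defi}
We let $\cC(\Zu)$ be the full subcategory of $\Mer(\Zu)$ formed by the subquotients of the $E[1/t_\Delta]$, where $E$ is a bundle. If $L$ is algebraically closed, we fix ordinary $L$-valued points $y=(y_\alpha)$, and we let $\pi(\Zu)$ be the Tannakian group of $\cC(\Zu)$ for the fibre at $y$.
\end{defi}

\section{Direct images along a proper factor}

In this section $Z_1$ is proper. We fix charts $U_j$ of $Z_1$ with shrinkings $U'_j$ which cover $Z_1$, and we put $I=[1,p^3]$ and $I'=[p,p^2]$. Here a bundle on $X_{Z_1}$ only needs to be defined on subintervals of $I$, and on small objects lying over some $\tilde U_j$. By (P1), this is enough to compute $H^0$.

\begin{prop}\label{finite}
Let $A$ be a noetherian Banach algebra and let $E$ be a bundle on $X_{Z_1}$ with coefficients in $A$. There is a finite $A$-module $Q$ such that $H^0(E_{A'})=\Hom_A(Q,A')$, functorially in the Banach $A$-algebra $A'$.
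\end{prop}
\begin{proof}
Let $M=\bigoplus_jE^I(\tilde U_j)$ and $M'=\bigoplus_jE^{I'}(\tilde U'_j)$, and let $\rho:M\to M'$ be the restriction. Cover each $\tilde U_j\times_{Z_1}\tilde U_k$ by finitely many small objects. The gluing conditions on these objects, and the $\phi$-invariance on $I\cap pI$, define a map $d:M\to M^1$ such that $H^0(E_{A'})=\ker d_{A'}$. By (B1), both $M$ and $M^1$ are direct summands of modules $c_0(J,A)$. We construct an operator $\kappa$ as in Lemma \ref{corep}.

Choose models of the $E^I(\tilde U_j)$, of a level $n$ for which Proposition \ref{descent}(2) holds. Let $R:M\to M$ be the projection onto them induced by $B\to B_n$. Global sections of $E_{A'}$ are $\Gamma$-invariant, so they are fixed by $R$. The affinoid \eqref{polytope} attached to $(U'_j,I')$ lies in the interior of the one attached to $(U_j,I)$. The restriction map between their rings of functions is therefore compact, and so is $\rho R$.

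Next, cover $\tilde U_j$ by finitely many small objects $S$, each with a map over $Z_1$ to some $\tilde U'_k$, and cover $I$ by the intervals $p^lI'$ for $l=-1,0,1$. By (P1), the map
\[\Bt^I(\tilde U_j)\to\bigoplus_{S,l}\Bt^{p^lI'}(S)\]
is a closed embedding, so it has a continuous $\Qp$-linear retraction by (B1). Write $E^I(\tilde U_j)$ as the image of an idempotent matrix. Applying the retraction to each coordinate and then the idempotent, we get a continuous $A$-linear retraction of $E^I(\tilde U_j)\to\bigoplus_{S,l}E^{p^lI'}(S)$. Precomposing with pullback to $S$ and with $\phi^l$, we obtain a continuous $A$-linear map $\sigma:M'\to M$ such that $\sigma\rho(s)=s$ for all $s\in H^0(E_{A'})$. The operator $\kappa=\sigma\rho R$ is compact and fixes all these sections.
\end{proof}

Write $\Zu'=(Z_\beta)_{\beta\neq1}$ and $t'=\prod_{\beta\neq1}t_\beta$. Let $F$ be a bundle on $X_\Zu$ with coefficients in a complete field $L$. Fixing $\Su'$ and $\Iu'$ turns $F$ into a bundle on $X_{Z_1}$ with coefficients in $\Bt^{\Iu'}(\Su')\wotimes L$. We denote its $H^0$ by $(\pr'_*F)^{\Iu'}(\Su')$. These modules carry the $\phi_\beta$ for $\beta\neq1$.

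\begin{prop}\label{push}
The family $(\pr'_*F)[1/t']$ is an object of $\Mer(\Zu')$. Its fibre at a family $y'$ of ordinary points is $H^0(F_{y'})$.
\end{prop}
\begin{proof}
Fix charts and intervals for the factors $\beta\neq1$. Let $B$, $A_n$ and $\Gamma$ be attached to them, and let $\Lambda=\Bt^{\Iu'}(\Uu')\wotimes L$. We view $F$ as a bundle on $X_{Z_1}$ with coefficients in $\Lambda$, and then in $B_L$ by restriction of scalars.

Apply Proposition \ref{descent}(1) to its value on each $\tilde U_j$, with coefficient algebra $\Bt^I(\tilde U_j)\wotimes L$. The descent data on the $\tilde U_j\times_{Z_1}\tilde U_k$ and the map $\phi_1$ are given by finitely many $\Gamma$-equivariant isomorphisms. By Proposition \ref{descent}(2), they preserve the models for $n$ large. We thus obtain a bundle $F_n$ on $X_{Z_1}$ with coefficients in $A_n$. It is stable under an open subgroup of $\Gamma$, and its base change to $B_L$ is $F$.

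Let $Q$ be the $A_n$-module attached to $F_n$ by Proposition \ref{finite}. The dimension of the fibre of $Q$ at a point $y$ is that of $H^0(F_{n,y})$, so it is invariant under an open subgroup of $\Gamma$. By Lemma \ref{orbits}(1), it is constant outside $t'=0$. Hence $Q[1/t']$ is projective, and for every Banach $A_n$-algebra $A'$ we have
\begin{equation}\label{bc}
H^0(F_{n,A'})[1/t']=H^0(F_n)[1/t']\otimes_{A_n}A'.
\end{equation}
For $A'=B_L$, this shows that $(\pr'_*F)^{\Iu'}(\Uu')[1/t']$ is finite projective and has the model $H^0(F_n)[1/t']$.

If $A'$ is a Banach $\Lambda$-algebra, then $F\otimes_\Lambda A'$ is the summand of $F\otimes_{B_L}A'$ cut out by an idempotent of $\Lambda\otimes_{B_L}A'$, because $\Lambda$ is finite étale over $B_L$. So \eqref{bc} implies that the formation of $H^0[1/t']$ commutes with the base change $\Lambda\to A'$. This gives the compatibility in $\Su'$ and $\Iu'$, as well as the description of the fibres.
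\end{proof}

\section{Drinfeld's lemma}

In this section $L$ is algebraically closed, and all the $Z_\alpha$ but at most one are proper. We write $\boxtimes$ for the tensor product of pullbacks from different factors.

\begin{theo}\label{subq}
For every bundle $E$ on $X_\Zu$, there are bundles $E_\alpha$ on the $X_{Z_\alpha}$ such that $E[1/t_\Delta]$ is a subquotient of $(E_1\boxtimes\dots\boxtimes E_\delta)[1/t_\Delta]$.
\end{theo}
\begin{proof}
We argue by induction on $\delta$, and we may assume that $\delta\ge2$ and that $Z_1$ is proper. Write $y=(y_1,y')$, and put
\[W=E_{y'},\qquad F=\sHom(\pr_1^*W,E),\qquad V=(\pr'_*F)[1/t'].\]
By Proposition \ref{push}, $V$ is an object of $\Mer(\Zu')$, and its fibre at $y'$ is $\End(W)$.

Evaluation of homomorphisms gives a morphism $W[1/t_1]\boxtimes V\to E[1/t_\Delta]$ in $\Mer(\Zu)$. On the fibres at $y$ it is the map $W_{y_1}\otimes_L\End(W)\to W_{y_1}$, which is surjective because $\End(W)$ contains the identity. By Proposition \ref{tannaka}, the morphism is an epimorphism.

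On the other hand, restriction to $y_1$ gives a morphism $V\to F_{y_1}[1/t']$ in $\Mer(\Zu')$. On the fibres at $y'$ it is the map $\End(W)\to\End_L(W_{y_1})$. This map is injective, by Proposition \ref{tannaka} for $Z_1$ and because $t_1$ is a nonzero divisor. So $V$ is a subobject of $F_{y_1}[1/t']$.

Therefore $E[1/t_\Delta]$ is a subquotient of $(W\boxtimes F_{y_1})[1/t_\Delta]$, and we apply the induction hypothesis to the bundle $F_{y_1}$ on $X_{\Zu'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The category $\cC(\Zu)$ is neutral Tannakian by Proposition \ref{tannaka}. The pullback functors define a homomorphism $q:\pi(\Zu)\to\prod_\alpha\pi(Z_\alpha)$, and the axes through $y$ define homomorphisms $i_\alpha:\pi(Z_\alpha)\to\pi(\Zu)$. The composite $qi_\alpha$ is the inclusion of the factor $\alpha$. Hence the product of the $i_\alpha$ is a section of $q$ as a morphism of schemes. By Theorem \ref{subq}, every representation of $\pi(\Zu)$ is a subquotient of one which factors through $q$. So $q$ is a closed immersion \cite[Proposition 2.21]{DM82}, and therefore an isomorphism.
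\end{proof}

\begin{coro}
\begin{enumerate}
\item The simple objects of $\cC(\Zu)$ are the external tensor products of simple objects of the $\cC(Z_\alpha)$.
\item An object of $\cC(\Zu)$ lies in the Tannakian category generated by the pullbacks of its axes through $y$.
\item Up to isomorphism, the axes of an object of $\cC(\Zu)$ do not depend on the ordinary points through which they are taken.
\end{enumerate}
\end{coro}
\begin{proof}
The first two claims hold for the representations of any product of affine group schemes over $L$. For the third, Theorem \ref{thA} identifies an axis functor with the tensor product of the identity of one factor and of fibre functors of the others. Any two fibre functors of a finitely generated Tannakian category over $L$ are isomorphic.
\end{proof}

\section{Applications to de Jong fundamental groups}

\subsection{The bundle attached to a representation}
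We now take coefficients in $\Qp$. Fix a geometric point of each $Z_\alpha$, and let $\Pi=\prod_\alpha\Pi_\alpha$. The continuous finite dimensional representations of $\Pi_\alpha$ are the $\Qp$-local systems on $Z_\alpha$, see \cite[Theorem 4.2]{dJ95} and \cite[\S8.4]{KL15}.

Let $\cA$ be a finite dimensional $\Qp$-algebra spanned by the image of a continuous homomorphism $\Pi_1\to\cA^\times$. The left regular representation defines a local system $\mathbb P$ on $Z_1$, which is locally free of rank one as a right $\cA$-module. Let $P$ be the associated bundle. If $G$ is a bundle on $X_{\Zu'}$ with a left action of $\cA$, we write $P\otimes_\cA G$ for the cokernel of the usual map
\[(P\otimes_{\Qp}\cA)\boxtimes G\to P\boxtimes G.\]
On a pro-étale covering of $Z_1$, it is isomorphic to the pullback of $G$. A covering is injective on period rings and surjective on their Berkovich spectra, so the Fitting ideals show that $P\otimes_\cA G$ is a bundle.

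Given a representation $V$ of $\Pi$, let $\cA\subset\End(V)$ be spanned by $\Pi_1$, and define by induction
\[\D(V)=P\otimes_\cA\D\big(V|_{\prod_{\beta\neq1}\Pi_\beta}\big).\]
Locally, this bundle is $V\otimes_{\Qp}\Bt^\Iu$, with gluing maps prescribed by the actions of the $\Pi_\alpha$. So $\D$ is a tensor functor, and $H^0(\D(V))=V^\Pi$ by (P2). It follows that $\D$ is fully faithful.

A bundle on $X_{Z_\alpha}$ with coefficients in $\Cp$ is \emph{étale} if it has a $\phi$-invariant basis at every geometric point of $Z_\alpha$. In Theorem \ref{thB}, the axes at infinity are taken at $\Cp$-valued points; if $\delta=1$, the only axis of $E$ is $E\wotimes\Cp$. The axes of $\D(V)$ are étale by its local description.

\subsection{The essential image}
Let $W$ be a bundle on $X_{Z_1}$ with coefficients in a finite extension $k$ of $\Qp$, such that $W\wotimes_k\Cp$ is étale. By (B1), taking $\phi$-invariants at a geometric point commutes with $\wotimes_k\Cp$. So $W$ itself has a $\phi$-invariant basis there, and $W$ comes from a local system by (P3).

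\begin{proof}[Proof of Theorem \ref{thB}]
Let $E$ be a bundle whose axes at infinity are étale. We show by induction on $\delta$ that $E=\D(V)$ for some $V$. The case $\delta=1$ has just been treated, so we assume that $\delta\ge2$ and that $Z_1$ is proper.

Consider charts of the other factors, with intervals which each contain some $[r,pr]$. As in the proof of Proposition \ref{push}, $E$ descends to a bundle $E_n$ on $X_{Z_1}$ with coefficients in $B_n$. We say that a classical point of $\Sp B_n$ is at infinity if all the $t_\beta$, $\beta\neq1$, vanish there.

\emph{Step 1. A point $y$ at infinity has a polydisc neighborhood $D$ over which $E_n$ comes from a local system $\mathbb V_D$ of free $\cO(D)$-modules.}

After extension of scalars to $\Cp$, the fibre $E_{n,y}$ is a direct sum of axes at infinity. Hence it comes from a local system. Cover $Z_1$ by finitely many connected affinoids, étale over the $U_j$, on which this local system has a lattice. Let $S$ be the universal pro-finite étale cover of one of them. Then $S$ is small and connected, $H^1(S,\Qp)=0$, and $E_{n,y}$ has a $\phi$-invariant basis on $S$.

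Lift this basis to $E_n^{[1,p]}(S)$. If $D$ is small enough, the lift is a basis over $D$, and the matrix $\Phi$ of Frobenius, defined over $\Bt^{[p,p]}(S)\wotimes\cO(D)$, is as close to $1$ as we wish. By (P2) and (B1), the map $1-\phi:\Bt^{[1,p]}(S)\to\Bt^{[p,p]}(S)$ has a continuous linear section. The contraction principle then gives a small solution of
\[(1-\phi)Y=(\Phi-1)(1+\phi(Y)).\]
Changing the basis by $1+Y$ makes it $\phi$-invariant. The $\phi$-invariant sections form the required local system.

\emph{Step 2. The evaluation map is an isogeny.}

For one choice of charts, take such a $D$ and a classical point $y_0\in D$ with $t'(y_0)\neq0$. Let $\cA$ be spanned by the image of $\Pi_1$ in the representation attached to $E_{n,y_0}$, and let $\mathbb P$ and $P$ be as above. Put $F=\sHom(\pr_1^*P,E)$ and $G=\pr'_*F$, so that $\cA$ acts on $G$ on the left. By Proposition \ref{push}, evaluation defines a morphism
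\[\ev:(P\otimes_\cA G)[1/t_\Delta]\to E[1/t_\Delta]\]
in $\Mer(\Zu)$. For an $\cA$-module $N$ we have $\Hom_{\Pi_1}(\cA,N)=N$. So $\ev$ is bijective on the fibres above $y_0$, and it is an isomorphism by Proposition \ref{tannaka}.

\emph{Step 3. The family $G$ is a bundle and $P\otimes_\cA G\to E$ is an isomorphism.}

Return to arbitrary charts, and let $Q$ be the $B_n$-module attached to $F_n=\sHom(P,E_n)$ by Proposition \ref{finite}. Let $D$ be as in Step 1 and let $N$ be the stalk of $\mathbb V_D$ at the base point. For a Banach $\cO(D)$-algebra $A'$, taking the image of $1\in\cA$ defines a map
\begin{equation}\label{stalk}
H^0(F_{n,A'})=\Hom(\mathbb P,\mathbb V_{A'})\to N\otimes_{\cO(D)}A'.
\end{equation}
It is injective. Indeed, the kernel of a morphism $\mathbb P\to\mathbb V_{A'}$ is a local subsystem of $\mathbb P$, and $1$ generates the representation $\cA$.

At a classical point of $D$ where $t'\neq0$, evaluation is a morphism of local systems, which becomes an isomorphism after inverting $t_1$ by Step 2. So it is an isomorphism, and \eqref{stalk} is bijective at this point. By \eqref{bc}, the map \eqref{stalk} for $A'=\cO(D)$ is bijective after inverting $t'$.

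Let $v\in N$, and let $s:\mathbb P\to\mathbb V_D$ be a morphism with $s(1)=t'^{\,l}v$ for some $l$. The injectivity of \eqref{stalk} for $A'=\cO(D)/t'^{\,l}$ shows that $s$ is divisible by $t'^{\,l}$. Hence \eqref{stalk} is surjective for $A'=\cO(D)$, and so it is bijective for all $A'$. It follows that $Q\otimes_{B_n}\cO(D)$ is free. Moreover, evaluation over $D$ is a morphism of local systems which is bijective on one stalk, so it is an isomorphism.

The locus where the rank of $Q$ jumps is Zariski closed, stable under an open subgroup of $\Gamma$, and contains no point at infinity. It is empty by Lemma \ref{orbits}(2). Thus $Q$ is projective, and the proof of Proposition \ref{push} shows that $G$ is a bundle whose formation commutes with base change.

Now $P\otimes_\cA G\to E$ is a map of bundles of the same rank. By Proposition \ref{descent}, on each family of charts of all the factors it comes from a map of models. The locus where this map is not bijective is Zariski closed and stable under an open subgroup, and we have just seen that it contains no point where all the $t_\alpha$ vanish. By Lemma \ref{orbits}(2) again, it is empty.

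\emph{Step 4. Conclusion.}

Let $y_1$ be a $\Cp$-valued point at infinity of $X_{Z_1}$. The right $\cA\otimes\Cp$-module $P_{y_1}$ is free of rank one, so $G\wotimes\Cp\simeq E_{y_1}$. The axes at infinity of $G$ are therefore axes at infinity of $E$. By induction, $G=\D(V)$ for a representation $V$ of $\prod_{\beta\neq1}\Pi_\beta$. By full faithfulness, $\cA$ acts on $V$ and commutes with this group. This makes $V$ a continuous representation of $\Pi$, and $E=P\otimes_\cA G=\D(V)$.
\end{proof}

\subsection{An example and a question}\label{sec:ex}
Let $Z_1=Z_2=\Sp\Qp$. Choose square roots $\varpi_1$ of $p$ and $\varpi_2$ of $wp$, where $w\in\Z_p^\times$ is not a square, and let $K_\alpha=\Qp(\varpi_\alpha)$. Let $D$ be the quartic field $K_1\otimes K_2$, on which $\phi_\alpha$ acts by $\varpi_\alpha$. The group $K_1^\times K_2^\times$ has dimension $3$, so we can choose $b\in D^\times$ outside it. Define two filtrations with jumps $0$ and $1$ by
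\[\Fil^1_1D=K_2,\qquad\Fil^1_2D=bK_1.\]
Each filtration is stable under the other Frobenius, and $\Fil_1^1D\cap\Fil_2^1D=0$.

A $\phi_\alpha$-stable plane has Newton number $1$, and it is different from $\Fil^1_\alpha D$. So both $(D,\phi_\alpha,\Fil_\alpha)$ are weakly admissible, and $D$ is weakly admissible in the sense of \cite[\S7]{PV25}. It is however not admissible. If it came from a semistable representation of the product of two Galois groups, then $\Fil^1_1D$ would be attached to a semistable representation of the second group. But its Newton number for $\phi_2$ is $1$, while its Hodge number for $\Fil_2$ is $0$.

Now modify $D\otimes\Bt^\Iu$ along $t_\alpha=0$ according to $\Fil_\alpha$, as in \cite{Ber08}. Since two filtrations have a common splitting, the result is a bundle $E$. Its axes through ordinary points are attached to the $(D,\phi_\alpha,\Fil_\alpha)$, so they are étale by \cite{CF00}. Its axis at $t_2=0$ splits according to the weights of $\Gamma_2$, and one summand is attached to $(\Fil^1_2D,\phi_1,\Fil_1)$, which has nonzero degree. This axis is not étale, and $E$ does not come from a representation. Theorem \ref{thB} would thus be false with ordinary points in place of points at infinity.

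Finally, properness was used only to obtain the finite atlas and the compact operator of Proposition \ref{finite}. We expect Theorems \ref{thA} and \ref{thB} to hold without it, as in the case of convergent $F$-isocrystals \cite{KX22}, but we do not know how to prove this even for the product of two closed discs.

\begin{thebibliography}{BCM24}

\bibitem[AB08]{AB08} F. Andreatta and O. Brinon. Surconvergence des représentations $p$-adiques: le cas relatif. \emph{Astérisque}, 319:39--116, 2008.

\bibitem[Ach17]{Ach17} P. Achinger. Wild ramification and $K(\pi,1)$ spaces. \emph{Invent. Math.}, 210:453--499, 2017.

\bibitem[ALM24]{ALM24} J. Anschütz, A.-C. Le Bras, and L. Mann. A 6-functor formalism for solid quasi-coherent sheaves on the Fargues-Fontaine curve. arXiv:2412.20968.

\bibitem[And26]{And26} C. Anderlik. Multivariable $(\varphi,N)$-modules and $(\varphi,N_\nabla)$-modules. arXiv:2611.21039.

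\bibitem[BC08]{BC08} L. Berger and P. Colmez. Familles de représentations de de Rham et monodromie $p$-adique. \emph{Astérisque}, 319:303--337, 2008.

\bibitem[BCM24]{BCM24} O. Brinon, B. Chiarellotto, and N. Mazzari. Multivariable de Rham representations, Sen theory and $p$-adic differential equations. \emph{Math. Res. Lett.}, 31:25--90, 2024.

\bibitem[Ber08]{Ber08} L. Berger. Équations différentielles $p$-adiques et $(\varphi,N)$-modules filtrés. \emph{Astérisque}, 319:13--38, 2008.

\bibitem[Buz07]{Buz07} K. Buzzard. Eigenvarieties. In \emph{$L$-functions and Galois representations}, pages 59--120. Cambridge Univ. Press, 2007.

\bibitem[CF00]{CF00} P. Colmez and J.-M. Fontaine. Construction des représentations $p$-adiques semi-stables. \emph{Invent. Math.}, 140:1--43, 2000.

\bibitem[CKZ21]{CKZ21} A. Carter, K. S. Kedlaya, and G. Zábrádi. Drinfeld's lemma for perfectoid spaces and overconvergence of multivariate $(\varphi,\Gamma)$-modules. \emph{Doc. Math.}, 26:1329--1393, 2021.

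\bibitem[Col08]{Col08} P. Colmez. Espaces Vectoriels de dimension finie et représentations de de Rham. \emph{Astérisque}, 319:117--186, 2008.

\bibitem[dJ95]{dJ95} A. J. de Jong. Étale fundamental groups of non-Archimedean analytic spaces. \emph{Compositio Math.}, 97:89--118, 1995.

\bibitem[DM82]{DM82} P. Deligne and J. S. Milne. Tannakian categories. In \emph{Lecture Notes in Math.} 900, pages 101--228. Springer, 1982.

\bibitem[DMY26]{DMY26} H. Diao, Y. S. Moon, and Z. Yao. Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations. arXiv:2609.08179.

\bibitem[Dri80]{Dri80} V. G. Drinfeld. Langlands' conjecture for $\mathrm{GL}(2)$ over functional fields. In \emph{Proceedings of the ICM (Helsinki, 1978)}, pages 565--574, 1980.

\bibitem[Ked18]{Ked18} K. S. Kedlaya. Simple connectivity of Fargues-Fontaine curves. arXiv:1806.11528.

\bibitem[Ked22]{Ked22} K. S. Kedlaya. Drinfeld's lemma for $F$-isocrystals, I. arXiv:2210.14866.

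\bibitem[KL15]{KL15} K. S. Kedlaya and R. Liu. Relative $p$-adic Hodge theory: foundations. \emph{Astérisque}, 371, 2015.

\bibitem[KL16a]{KL16a} K. S. Kedlaya and R. Liu. Relative $p$-adic Hodge theory, II: imperfect period rings. arXiv:1602.06899.

\bibitem[KL16b]{KL16b} K. S. Kedlaya and R. Liu. Finiteness of cohomology of local systems on rigid analytic spaces. arXiv:1611.06930.

\bibitem[KPX14]{KPX14} K. S. Kedlaya, J. Pottharst, and L. Xiao. Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules. \emph{J. Amer. Math. Soc.}, 27:1043--1115, 2014.

\bibitem[KX22]{KX22} K. S. Kedlaya and D. Xu. Drinfeld's lemma for $F$-isocrystals, II: Tannakian approach. arXiv:2210.14872.

\bibitem[PV25]{PV25} L. Poyeton and P. Vanni. Multivariable $p$-adic Hodge theory for products of Galois groups. arXiv:2502.12341.

\bibitem[PZ21]{PZ21} A. Pal and G. Zábrádi. Cohomology and overconvergence for representations of powers of Galois groups. \emph{J. Inst. Math. Jussieu}, 20:361--421, 2021.

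\bibitem[Sch02]{Sch02} P. Schneider. \emph{Nonarchimedean functional analysis}. Springer, 2002.

\bibitem[Sch13]{Sch13} P. Scholze. $p$-adic Hodge theory for rigid-analytic varieties. \emph{Forum Math. Pi}, 1:e1, 2013. Corrigendum, 4:e6, 2016.

\bibitem[SW20]{SW20} P. Scholze and J. Weinstein. \emph{Berkeley lectures on $p$-adic geometry}. Ann. of Math. Studies 207, 2020.

\bibitem[Záb18]{Zab18} G. Zábrádi. Multivariable $(\varphi,\Gamma)$-modules and products of Galois groups. \emph{Math. Res. Lett.}, 25:687--721, 2018.

\end{thebibliography}

\end{document}
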